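\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{obs}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\title[Serrin rings of nontrivial topology]{On the Serrin problem for ring-shaped domains:\\ solutions of nontrivial topology}
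\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, in every dimension $n\ge3$, the Serrin problem for ring-shaped domains forces neither boundary component to be a topological sphere. The inner boundary can have any genus, and there are solutions bounded by two nested tori.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Om\subset\R^n$ be a bounded domain with smooth boundary, and let $u$ solve
\begin{equation}\label{torsion}
\begin{cases}
\Delta u=-n\qquad&\text{in }\Om,\\
u=0&\text{on }\partial\Om.
\end{cases}
\end{equation}
By Serrin's theorem \cite{Serrin}, $|\nabla u|$ is constant on $\partial\Om$ only if $\Om$ is a ball. This paper is about the next case. Following \cite{ABM,ABBM}, we call $\Om$ \emph{ring-shaped} if $\partial\Om$ has exactly two components, an inner one $\Gamma_1$ and an outer one $\Gamma_2$. The region enclosed by $\Gamma_1$ is the \emph{hole}.

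\begin{definition}[Serrin ring]
A ring-shaped domain is a \emph{Serrin ring} if the solution of \eqref{torsion} satisfies, for some constants $c_1,c_2$,
\begin{equation}\label{over}
|\nabla u|=c_1\quad\text{on }\Gamma_1,\qquad\qquad|\nabla u|=c_2\quad\text{on }\Gamma_2.
\end{equation}
\end{definition}

Spherical shells are Serrin rings, and the basic question is how far from a shell a Serrin ring can be. When $u$ takes a positive constant value on $\Gamma_1$ and decreases away from it, moving planes give radial symmetry, as shown by Reichel \cite{Reichel} and Sirakov \cite{Sirakov}. Kamburov and Sciaraffia \cite{KS} proved that this sign condition cannot be dropped. For \eqref{torsion}--\eqref{over}, Agostiniani, Borghini and Mazzieri \cite{ABM} found non-radial planar solutions by bifurcation, and proved radial symmetry when the set $\mathrm{MAX}(u)$ of maximum points is infinite. Together with Bernardini \cite{ABBM}, they showed that for $n\ge3$ a Serrin ring is radial as soon as $\mathcal H^{n-1}(\mathrm{MAX}(u))>0$. In the plane much more is now known: Cerezo, Fern\'andez and Mira \cite{CFM} described all solutions through the mKdV hierarchy and built global families, and Hauswirth and Mira \cite{HM} classified the unbounded analogues.

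A planar ring-shaped domain is automatically an annulus. For $n\ge3$, instead, the first step towards a classification is to decide which topologies occur. To our knowledge, every Serrin ring known so far is diffeomorphic to a spherical shell. There is a formal reason to expect this in general: a thin Serrin ring of slowly varying thickness follows a closed embedded hypersurface of constant mean curvature, and by Alexandrov's theorem this is a sphere. We prove that the expectation is false, for both boundary components and in every dimension $n\ge3$.

\medskip
\textbf{Model solutions.} Two radial solutions of \eqref{torsion} play a special role. Writing $t=|p|$ for $p\in\R^n$, they are
\begin{equation}\label{models}
u_-=\frac{1-t^2}2\ \text{ on }B=\{t<1\},\qquad
u_+=\frac{1-t^2}2+\frac{2(1-t^{2-n})}{n-2}\ \text{ on }A=\{1<t<s\},
\end{equation}
where $s>1$ is the second zero of $u_+$. The ball $B$ fills the hole of $A$ exactly, and $|\nabla u_-|=|\nabla u_+|=1$ on the common sphere. Our first construction opens a thin gap between $B$ and $A$ and bridges it with small necks. The perforated gap is the new hole. The second construction wraps a periodic planar solution around an axis, which gives a corrugated tube, and tunes the corrugation until the axial force vanishes. The tube can then be bent into a closed ring.

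\medskip
\textbf{Related methods.} The first construction is modelled on the doubling of minimal surfaces \cite{KY}, with weighted estimates in the style of \cite{MP}; see \cite{DDMW,HKM} for solutions of other free boundary problems with small necks. The neck is the solution of the one-phase problem found by Liu, Wang and Wei \cite{LWW}. Its nondegeneracy is the subject of the recent preprint \cite{LWWY}, and the ends of such solutions are studied in \cite{FFS}. We claim no novelty for the statements of Section~\ref{sec:neck}, and give short proofs of the forms we need. The periodic planar solutions were discovered near their two limits in \cite{FMW} and \cite{DDMW}, and globally in \cite{CFM}. We derive them again in order to prove their nondegeneracy. Bending Delaunay-type pieces subject to a force balance goes back to Kapouleas \cite{Kap}; see also \cite{DMZ}.

\section{Statement of the main results}

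The first theorem concerns the inner boundary.

\begin{theorem}\label{thm:genus}
For every $n\ge3$ and $g\ge1$ there is a Serrin ring in $\R^n$ whose outer boundary is strictly convex and whose inner boundary is diffeomorphic to the connected sum of $g$ copies of $\Sph^1\times\Sph^{n-2}$. In particular, the inner boundary of a Serrin ring in $\R^3$ can have any genus.
\end{theorem}

The second one shows that the outer boundary is not rigid either.

\begin{theorem}\label{thm:tori}
For every $n\ge3$ and every sufficiently large integer $M$ there is a Serrin ring in $\R^n$ whose closure is diffeomorphic to $\Sph^1\times\Sph^{n-2}\times[0,1]$. It is invariant under $D_M\times O(n-2)$, where $D_M$ is the dihedral group of order $2M$. Infinitely many of these rings are pairwise non-similar. In particular, there are Serrin rings in $\R^3$ bounded by two nested tori.
\end{theorem}

Theorem \ref{thm:genus} is a special case of a more general result.

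\begin{definition}[Admissible set]
Let $G\subset O(n)$ be a closed subgroup that fixes no nonzero vector. A nonempty set $\Sigma\subset\Sph^{n-1}$ is \emph{admissible} if it is a finite union of $G$-orbits of the same dimension $n-d$, with $d\ge3$, and if for each $q\in\Sigma$ the stabilizer $G_q$ fixes no nonzero vector of $T_q\Sph^{n-1}$ normal to $\Sigma$.
\end{definition}

\begin{theorem}\label{thm:doubling}
Let $\Sigma$ be admissible. For every small $\e>0$ there is a $G$-invariant Serrin ring with the following properties.
\begin{itemize}
\item[i)] $\Gamma_2$ is strictly convex. The hole is diffeomorphic to $(\Sph^{n-1}\setminus\Sigma)\times\R$, and $\Gamma_1$ to the double of the complement in $\Sph^{n-1}$ of an open tubular neighborhood of $\Sigma$.
\item[ii)] $c_1=1$, and as $\e\to0$ the solution converges to $u_-$ in $B$ and to $u_+$ in $A$.
\item[iii)] $\mathrm{MAX}(u)=\{0\}$.
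\end{itemize}
\end{theorem}

\begin{cor}\label{cor:homology}
Every finite abelian group is isomorphic to $H_2(\Om;\Z)$ for some Serrin ring $\Om$ in some $\R^n$.
\end{cor}

\begin{obs}
The rigidity results of \cite{ABBM} are phrased in terms of the normalized wall shear stresses $c_i/\sqrt{2\max u}$. The larger of the two is at least $1$, and the value $1$ characterizes the ball. In Theorem \ref{thm:doubling} they tend to $1$ and to $|u_+'(s)|$. The latter is less than $1$, because $\frac12(u_+')^2+nu_+$ decreases in $t$. So this characterization of the ball is unstable, already among Serrin rings.
\end{obs}

We do not determine all the pairs $(\Gamma_1,\Gamma_2)$ that occur. In particular, we do not know whether the outer boundary of a Serrin ring in $\R^3$ can have genus at least two.

\section{The linearized problem and the model solutions}\label{sec:lin}

We begin with a Hanzawa-type change of variables, which moves the boundary without losing derivatives. Let $w$ be a smooth function on $\overline\Om$ such that, on $\partial\Om$, $w=0$ and $\nu=\nabla w/|\nabla w|$ is the inner normal. Fix a vector field $Z$ on $\overline\Om$ with $Z=\nabla w/|\nabla w|^2$ on $\partial\Om$. For a small function $v$, set
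\[
\Phi_v=\mathrm{id}-vZ,\qquad w_v=w+(1-Z\cdot\nabla w)\,v,\qquad u_v=w_v\circ\Phi_v^{-1},
\]
the inverse being taken locally. Note that $w_v=0$ on $\partial\Om$. Given a locally constant $c$ on $\partial\Om$, let
\begin{equation}\label{F}
\cF(v)=\Big((\Delta u_v)\circ\Phi_v+n,\ \ \tfrac12\big(|\nabla u_v|^2\circ\Phi_v-c^2\big)\big|_{\partial\Om}\Big).
\end{equation}
The two components are analytic functions of the $2$-jet and of the $1$-jet of $v$, respectively. Hence $\cF$ is an analytic map from $C^{j,1/2}(\overline\Om)$ to $C^{j-2,1/2}(\overline\Om)\times C^{j-1,1/2}(\partial\Om)$ near $v=0$, for each $j\ge2$. If $\cF(v)=0$ and $\Phi_v$ is injective, then $u_v$ solves \eqref{torsion}--\eqref{over} on $\Phi_v(\Om)$, and the boundary is real analytic by \cite{KN}.

Since $\frac{d}{dt}\big|_{t=0}u_{tv}=v$, the differential of $\cF$ at $0$ is
\begin{equation}\label{L}
\cL v=\big(\Delta v-(Z\cdot\nabla\Delta w)\,v,\ \ |\nabla w|\,v_\nu-w_{\nu\nu}\,v\big).
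\end{equation}
When $\overline\Om$ is compact, $\cL$ is Fredholm of index zero, also on functions invariant under a compact symmetry group of the data.

Suppose now that $w$ is an exact solution: $\Delta w$ is constant and $|\nabla w|$ is locally constant on $\partial\Om$. A \emph{Jacobi field} is a harmonic function $v$ with $|\nabla w|v_\nu=w_{\nu\nu}v$ on $\partial\Om$. The partial derivatives of $w$ are Jacobi fields. In the compact case, $(F,h)$ lies in the range of $\cL$ if and only if
\begin{equation}\label{range}
\int_\Om Fv+\int_{\partial\Om}\frac{hv}{|\nabla w|}=0\qquad\text{for every Jacobi field }v.
\end{equation}

A radial shell can have Jacobi fields other than translations, and these are the source of bifurcation. We are not free to perturb $A$, so we must show that it has none, in any dimension. The reason is arithmetic.

\begin{prop}\label{prop:radial}
The Jacobi fields of $(B,u_-)$ and $(A,u_+)$ are the derivatives $e\cdot\nabla u_\mp$, $e\in\R^n$.
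\end{prop}

\begin{proof}
On $B$ the boundary condition is $v_t=v$, which selects the linear functions. On $A$, the coefficient $\phi(t)$ of a spherical harmonic of degree $\ell$ solves
\[
-(t^{n-1}\phi')'=\Lambda\,t^{n-3}\phi,\qquad u_+'\phi'=u_+''\phi\ \text{ at }t=1,s,\qquad\Lambda=-\ell(\ell+n-2).
\]
View this as a Sturm--Liouville problem in $\Lambda$. For $\ell=1$ the eigenfunction $u_+'=2t^{1-n}-t$ has one zero, so $-(n-1)$ is the second eigenvalue. An eigenfunction with $\ell=0$ would have at least two zeros, which is impossible for a combination of $1$ and $t^{2-n}$. An eigenfunction with $\ell\ge2$ must be the first one, so it has no zeros.

Let $\ell\ge2$ and $a=\frac{\ell-1}{\ell+n-1}\in(0,1)$. Up to a factor, the condition at $t=1$ gives
\[
\phi=(2a-1)\,t^\ell+(2-a)\,t^{2-n-\ell},\qquad\phi(1)>0.
\]
As $u_+'(s),u_+''(s)<0$, the condition at $t=s$ implies $\phi'(s)>0$. Hence $a>1/2$, that is, $\ell\ge n+2$. Explicitly, the condition at $t=s$ reads
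\begin{equation}\label{res}
(2a-1)\,s^{2\ell+n-2}\,(as^n-2)=(2-a)(s^n-2a).
\end{equation}
This is a polynomial identity over $\mathbb Q$, so it also holds for every Galois conjugate $\tilde s$ of $s$. If $|\tilde s|<1$, then $\sigma=\tilde s^{\,n}/2$ satisfies
\[
\frac{|a-\sigma|}{|1-a\sigma|}\ge\frac{a-|\sigma|}{1-a|\sigma|}>\frac{2a-1}{2-a},
\]
which contradicts \eqref{res}. Thus $s$ has no conjugate in the open unit disc.

We claim that this forces $n\le4$. The number $s$ is a root of
\[
P_n(t)=(n-2)t^n-(n+2)t^{n-2}+4,
\]
and $P_n<0$ on $(1,s)$. By Rouch\'e's theorem, exactly two roots of $P_n$ lie outside the closed unit disc. A root on the unit circle satisfies $t^n=1$, so it is not conjugate to $s$. Hence the primitive minimal polynomial of $s$ has degree at most two, and its constant term is larger in modulus than its leading coefficient. That constant term divides $4$. Therefore this polynomial has a root $\theta\in\overline{\mathbb Q}_2$ whose $2$-adic valuation $\mathrm v$ is a positive multiple of $1/2$. Now take valuations in
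\[
4=\theta^{n-2}\big((n+2)-(n-2)\theta^2\big).
\]
For odd $n$ we get $(n-2)\mathrm v=2$, so $n=3$. For even $n$ we get $(n-2)\mathrm v\le1$, so $n=4$.

In these two cases $s=(\sqrt{17}-1)/2$ and $s=\sqrt2$. For $\ell\ge n+2$ the left side of \eqref{res} increases with $\ell$ and the right side decreases. Their values are as follows.
\[
\begin{array}{c|cc}
&\ell=n+2&\ell=n+3\\ \hline
n=3&3.38\ldots<3.80\ldots&31.1\ldots>3.51\ldots\\
n=4&256/81<338/81&20.48>3.92
\end{array}
\]
So \eqref{res} never holds.
\end{proof}

\section{The neck}\label{sec:neck}

Let $d\ge3$, and write $X=(x,z)\in\R^{d-1}\times\R$ and $r=|x|$. We use the following result.

\begin{theorem}[{\cite[Theorem 1]{LWW}}]\label{thm:LWW}
There are a smooth domain $\cC=\R^d\setminus\{r\ge1,\ |z|\le f(r)\}$, with $f(1)=0$ and $f'(r)\to0$ as $r\to\infty$, and a function $U\in C^\infty(\overline\cC)$ of $r$ and $|z|$, such that
\[
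\Delta U=0,\quad U>0\quad\text{in }\cC,\qquad\qquad U=0,\quad|\nabla U|=1\quad\text{on }\partial\cC.
\]
Moreover, in $\cC$ one has $U_z>0$ for $z>0$ and $U_r<0$ for $r>0$.
\end{theorem}

Since $U_z$ and $U_{x_i}$ are Jacobi fields, Hopf's lemma shows that $U_z>0$ on $\overline\cC\cap\{z>0\}$ and that $P=-U_r/r$ is smooth and positive on $\overline\cC$. In particular $f'>0$.

\begin{lemma}\label{lem:decay}
The function $f$ has a finite limit $b>0$. For every $\mu\in(0,d-2)$, the function $W=U-|z|+b$ satisfies $|D^jW|\le C_j|X|^{-\mu-j}$ for large $|X|$ and all $j\ge0$.
\end{lemma}

\begin{proof}
Harnack's inequality and Hopf's barrier, in balls touching $\partial\cC$, give $U\le C\dist(\cdot,\partial\cC)$. So $U$ is Lipschitz. We work in $\{z>0\}$. Since $f'\to0$, any limit of $R^{-1}U(R\,\cdot)$ as $R\to\infty$ is a Lipschitz harmonic function on the half-space that vanishes on its boundary, hence a multiple of $z$. In $\{r>1\}$ the Laplacian of $U\mathbf 1_{\{z>0\}}$ is the area measure of the graph of $f$, so the multiple is $1$. Flat free boundaries are smooth with uniform estimates \cite{DS,KN}. Therefore $|X|^{j-1}|D^j(U-z)|\to0$ for $j\ge1$, and in particular $|X|P\to0$.

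The function $P$ solves $P_{rr}+\frac drP_r+P_{zz}=0$, so it is harmonic as an axially symmetric function in $\R^{d+2}$. On the boundary, $P_\nu=qP$ with $q=U_{\nu\nu}+P=o(1/|X|)$. For $0<a<d$ and small $\eta=\eta(a)>0$, the function $\beta_a=|X|^{-a}(1-\eta z/|X|)$ is strictly superharmonic in $\R^{d+2}$, and on the boundary
\[
\partial_\nu\beta_a-q\beta_a=(-\eta+o(1))|X|^{-a-1}<0\qquad\text{for }|X|\ge R_0.
\]
Choose $C$ with $P\le C\beta_{2+\mu}$ on $|X|=R_0$. For $t>0$ the ratio $P/(C\beta_{2+\mu}+t\beta_1)$ tends to $0$ at infinity. By the strict inequalities above, it has no maximum in $\{|X|>R_0\}$. Letting $t\to0$ gives $|U_r|\le C|X|^{-1-\mu}$.

Schauder estimates for the Jacobi fields $U_{x_i}$, and $U_{zz}=-\Delta_xU$, now give the bound for $j\ge2$. Integrating vertically from infinity gives it for $j=1$. Then $f'=-U_r/U_z$ is integrable at infinity and $W=b-f=O(r^{-\mu})$ on the boundary. The case $j=0$ follows.
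\end{proof}

\begin{prop}\label{prop:neck}
Let $v$ be a Jacobi field of $(\cC,U)$ with $|v|\le C(1+|X|)^{-\delta}$, where $\delta>(d-2)/2$. Then $v=e\cdot\nabla_xU$ for some $e\in\R^{d-1}$.
\end{prop}

\begin{proof}
Subtracting a combination of the $U_{x_i}$, we may assume $\nabla_xv(0)=0$. We show that $v=0$.

Let $\sigma_e$ be the reflection along a unit vector $e\in\R^{d-1}$, and let $U_e=e\cdot\nabla_xU=-(x\cdot e)P$. The function $\phi=(v-v\circ\sigma_e)/U_e$ is smooth on $\overline\cC$ and solves $\dive(U_e^2\nabla\phi)=0$, with no flux through $\partial\cC$. Testing with $\chi^2\phi$, where $\chi$ is a cutoff at scale $R$, gives
\[
\int\chi^2U_e^2|\nabla\phi|^2\le CR^{d-2-2\delta}\to0.
\]
So $\phi\equiv\phi(0)=0$, and $v$ is axially symmetric.

Dilations produce the Jacobi field $\Theta=U-X\cdot\nabla U$. It is positive on $\overline\cC\cap\{z=0\}$ and tends to $-b$ at infinity. For large $t$, the Jacobi field $\Theta+tU_z$ is therefore bounded between positive constants on $\overline\cC\cap\{z\ge0\}$. Let $\mathcal Q$ be the meridian section of this set. It is a topological half-plane, whose boundary consists of the axis, the segment $I=\{z=0,\ r\le1\}$ and the graph $\Gamma$ of $f$, in this order.

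Every nodal domain of $v$ in $\mathcal Q$ meets $I$. Otherwise $|v|/(\Theta+tU_z)$ would have a positive local maximum with $z>0$. This quotient satisfies a Neumann condition on $\Gamma$, so it would be constant by the strong maximum principle and Hopf's lemma, whereas $v$ decays. The same argument shows that the odd part of $v$ in $z$ vanishes. As $v$ is even, the maximum principle implies that every nodal domain also meets $\Gamma$.

Suppose $v\not\equiv0$. Since $v$ is analytic up to the boundary \cite{KN,Morrey}, it has finitely many zeros on $I$, hence finitely many nodal domains. Two different nodal domains contain disjoint arcs from $I$ to $\Gamma$, and one of these arcs separates the other from infinity. So at most one nodal domain is unbounded. We may thus assume that $\phi=v/\Theta$ is defined and positive for $|X|\ge R_0$.

There $\dive(\Theta^2\nabla\phi)=0$, with no flux through $\partial\cC$. The total flux through $\{|X|=R_0\}$ is zero, by Green's formula for $v$ and $\Theta$ in $\cC\cap\{|X|<R_0\}$. Take $0<2t<\min_{|X|=R_0}\phi$ and test with $\min\{(\phi-t)_+,t\}$, which has compact support and is constant on the sphere. We obtain $\nabla\phi=0$ on $\{t<\phi<2t\}$. This is impossible, because $\phi\to0$ at infinity.
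\end{proof}

\section{Proof of Theorem \ref{thm:doubling} and Theorem \ref{thm:genus}}

Let $\Sigma$ be admissible, of dimension $n-d$. We fix
\[
\delta=d-2-\tfrac14,\qquad\mu=d-2-\tfrac18,
\]
so that $(d-2)/2<\delta<\mu<d-2$. All constants are independent of $\e$.

\medskip
\textbf{The approximate solution.} Let $u_+^\e$ be the radial solution of $\Delta u=-n$ with value $0$ and derivative $1$ at $t=1+2b\e$. Let $s_\e\to s$ be its second zero. We take $c=1$ on the inner boundary and $c=|(u_+^\e)'(s_\e)|$ on the outer one. Set
\[
h_-(t)=u_-(1-t),\qquad h_+(t)=u_+^\e(1+2b\e+t),
\]
so that $h_\pm(0)=0$ and $h_\pm'(0)=1$. To a point $p\in\R^n\setminus\{0\}$ we associate
\[
r=\e^{-1}\dist_{\Sph^{n-1}}(p/|p|,\Sigma),\qquad z=\e^{-1}(|p|-1-b\e),\qquad|X|=\sqrt{r^2+z^2}.
\]
Fix $\sigma>0$, small compared with $1$, with $s-1$ and with the normal injectivity radius of $\Sigma$. Let $\chi$ be a cutoff equal to $1$ on $[0,\sigma]$ and to $0$ on $[2\sigma,\infty)$. For $(r,z)\in\overline\cC$ put
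\[
V=|z|-b+\chi(\e|X|)\,W(r,z).
\]
Where $\chi=1$ we have $V=U$. Elsewhere $\partial_{|z|}V=1+o(1)$, with $V\le0$ on $\partial\cC$ and $V>0$ for $|z|>b$. Hence $\{V>0\}$ is the complement of a set $\{r\ge1,\ |z|\le f_\e(r)\}$ with $f\le f_\e\le b$. Define
\[
\Om_\e=\{|p|<s_\e\}\setminus\{r\ge1,\ |z|\le f_\e(r)\},\qquad
w=\vartheta(z)\,h_+(\e V)+(1-\vartheta(z))\,h_-(\e V),
\]
where $\vartheta$ is smooth, equal to $0$ for $z\le-b/2$ and to $1$ for $z\ge b/2$.

The domain $\Om_\e$ is smooth and $G$-invariant. Since $\Sigma$ has codimension at least two in $\Sph^{n-1}$, it is ring-shaped, with the topology described in Theorem \ref{thm:doubling}. The function $w$ vanishes on $\partial\Om_\e$. Where $\chi=0$, it equals $u_-$ or $u_+^\e$.

Let $\rho=\e+\dist(\cdot,\Sigma)$ and $\varpi=(\e/\rho)^{1+\mu}$. We write $F=\cO(m)$ if $|D^jF|\le C_j\,m\,\rho^{-j}$ for all $j\ge0$, with tangential derivatives on the boundary.

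\begin{lemma}\label{lem:error}
We have $\nabla w=\cO(1)$, $D^2w=\cO(1+\varpi/\rho)$ and
\[
\Delta w+n=\cO(\varpi)\quad\text{in }\Om_\e,\qquad\qquad|\nabla w|^2-c^2=\cO(\rho\varpi)\quad\text{on }\partial\Om_\e.
\]
\end{lemma}

\begin{proof}
Only the region $\e|X|\le2\sigma$ matters, and there $\rho\simeq\e(1+|X|)$. Use the radius $|p|$ and Fermi coordinates about $\Sigma$ in $\Sph^{n-1}$, and let the subscript $0$ denote flat operators in the variables $\e X\in\R^d$. For a function $F$ of $(r,z)$,
\[
\Delta F=\Delta_0F+\cO(\rho)*D_0^2F+\cO(1)*D_0F,\qquad|\nabla F|^2=(1+\cO(\rho))\,|\nabla_0F|^2.
\]
The set $\overline\cC\cap\{|z|\le b/2\}$ is compact. On it $\rho\simeq\e$, $\varpi\simeq1$ and $w=\e U+\cO(\e^2)$, and all the claims follow.

For $\pm z\ge b/2$ write $w=h(t+\psi)$, with $h=h_\pm$, $t=\e(|z|-b)$ and $\psi=\e\chi W$. By Lemma \ref{lem:decay}, $\psi=\cO(\rho\varpi)$, which gives the first two claims. Now $\Delta_0\psi=0$ where $\chi=1$, and $\rho\simeq1$ elsewhere. Hence $\Delta\psi=\cO(\varpi)$. Since $\Delta(h(t))=-n$, $|\nabla t|=1$ and $\Delta t=\cO(1)$,
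\begin{align*}
\Delta w+n={}&h'(t+\psi)\Delta\psi+\big(h'(t+\psi)-h'(t)\big)\Delta t+h''(t+\psi)-h''(t)\\
&+h''(t+\psi)\big(2\nabla t\cdot\nabla\psi+|\nabla\psi|^2\big)=\cO(\varpi).
\end{align*}
On the boundary,
\[
|\nabla w|^2=|\nabla(t+\psi)|^2=|\nabla_0(t+\psi)|^2+\cO(\rho\varpi^2),
\]
because $t$ depends only on $|p|$. The first term on the right equals $1$ where $\chi=1$. Elsewhere it is $1+\cO(\varpi)$ and $\rho\simeq1$.
\end{proof}

\textbf{The linear estimate.} We take $Z=\nabla w/|\nabla w|^2$, multiplied by a fixed function of $|\nabla w|$ that vanishes near $0$ and equals $1$ on the boundary. Then $Z=\cO(1)$, and $Z$ is $G$-equivariant.

For $p\in\overline{\Om_\e}$, consider the ball about $p$, for the intrinsic distance of $\overline{\Om_\e}$, whose radius is a small fixed multiple of $\rho(p)$. After dilation by $1/\rho(p)$ these balls have uniformly bounded smooth geometry. Let $|\cdot|_{j,p}$ be the $C^{j,1/2}$ norm on the dilated ball, or on its part in the boundary. On $G$-invariant functions we use the norms
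\[
\|v\|=\sup_p\rho^\delta|v|_{2,p},\qquad\qquad\|(F,h)\|=\sup_p\rho^\delta\big(\rho^2|F|_{0,p}+\rho\,|h|_{1,p}\big).
\]

\begin{prop}\label{prop:inverse}
For small $\e$, the operator $\cL$ is invertible on $G$-invariant functions, and $\|v\|\le C\|\cL v\|$.
\end{prop}

\begin{proof}
The index is zero, so it suffices to prove the estimate. Suppose that $\e_j\to0$, $\|v_j\|=1$ and $\|\cL v_j\|\to0$. By Lemma \ref{lem:error} and Schauder estimates, there are points $p_j$ with $\rho_j^\delta|v_j(p_j)|\ge1/C$, where $\rho_j=\rho(p_j)$. Acting by $G$ and passing to a subsequence, we may assume that a fixed $q\in\Sigma$ is a point of $\Sigma$ nearest to $p_j$. Note that $\rho^2Z\cdot\nabla\Delta w=\cO(\e)$, so this term of \eqref{L} disappears in every limit below.

If $\rho_j\to0$, we dilate $\rho_j^\delta v_j$ about $q$ by a factor comparable to $1/\rho_j$. A subsequence converges in $C^2_{\rm loc}$ to a nonzero function $v$. The rescaled Killing fields of $G$ converge to the constant fields in $T_q\Sigma$. So $v$ is invariant under these translations and under $G_q$, and we regard it as a function of $X\in\R^d$.

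\emph{Case 1: $\rho_j/\e_j$ is bounded.} With the factor $1/\e_j$, the limit is a Jacobi field on $\cC$ with $|v|\le C(1+|X|)^{-\delta}$. By Proposition \ref{prop:neck}, $v=e\cdot\nabla_xU$. The normal vector $e$ is fixed by $G_q$, so $v=0$.

\emph{Case 2: $\rho_j/\e_j\to\infty$ and $\rho_j\to0$.} We keep the side of the gap that contains $p_j$. The limit is harmonic on a half-space of $\R^d$ and satisfies $|v|\le C|X|^{-\delta}$. Away from the origin it satisfies the Neumann condition, because $\rho D^2w=\cO(\rho+\varpi)$. After reflection, $0<\delta<d-2$ shows that the singularity is removable and that $v=0$.

\emph{Case 3: $\rho_j$ stays away from $0$.} Without rescaling, we obtain a nonzero $G$-invariant Jacobi field $v$ on $\overline D\setminus\Sigma$, where $D=B$ or $D=A$. It satisfies $|v|+\dist(\cdot,\Sigma)|\nabla v|\le C\dist(\cdot,\Sigma)^{-\delta}$. As $G$ fixes no vector, Proposition \ref{prop:radial} shows that $D$ has no smooth invariant Jacobi field except $0$. So for each smooth invariant $F$ there is a smooth $\varphi$ with $\Delta\varphi=F$ that satisfies the Jacobi boundary condition. Apply Green's formula to $v$ and $\varphi$ outside the $t$-neighborhood of $\Sigma$. The extra boundary terms are $O(t^{d-2-\delta})$, hence $\int_DvF=0$. Thus $v=0$.

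Each case gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:doubling}]
Write $\cF(v)=\cF(0)+\cL v+\mathcal N(v)$. Since $\mu-\delta\le1$, Lemma \ref{lem:error} gives
\[
\|\cF(0)\|\le C\sup\rho^{2+\delta}\varpi\le C\e^{1+\mu}.
\]
On each dilated ball, $\nabla w$ and $Z$ have bounded derivatives. The unknown becomes $v/\rho(p)$, whose $C^{2,1/2}$ norm is at most $\e^{-1-\delta}\|v\|$. Therefore
\[
\|\mathcal N(v)-\mathcal N(v')\|\le C\e^{-1-\delta}\big(\|v\|+\|v'\|\big)\|v-v'\|
\]
whenever $\e^{-1-\delta}(\|v\|+\|v'\|)$ is small. As $\mu>\delta$, Proposition \ref{prop:inverse} and the contraction principle yield an invariant zero $v$ of $\cF$ with $\|v\|\le C\e^{1+\mu}$. In particular,
\[
|vZ|\le C\e^{1+1/8},\qquad\qquad|D(vZ)|\le C\e^{1/8}.
\]

We check that $\Phi_v$ is injective. The reach of $\partial\Om_\e$ is at least $\e/C$. If $\Phi_v(p)=\Phi_v(p')$, then $|p-p'|=o(\e)$, so $p$ and $p'$ are joined in $\overline{\Om_\e}$ by a path of length at most $2|p-p'|$. This gives $|p-p'|\le C\e^{1/8}|p-p'|$, hence $p=p'$. The same holds for $\Phi_{tv}$ with $0\le t\le1$. So $\Om=\Phi_v(\Om_\e)$ is a Serrin ring isotopic to $\Om_\e$.

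Away from $\Sigma$ we have $v\to0$ in $C^2$. This gives ii) and the strict convexity of $\Gamma_2$. Finally, $\max u_+\le2^{1/n}-1<1/2=u_-(0)$, so the maximum points of $u$ tend to the origin. Near the origin $u$ is strictly concave. The maximum point is therefore unique, hence fixed by $G$, which proves iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
Let $G=D_{g+1}\times O(n-2)$ act on $\R^2\times\R^{n-2}$, and let $\Sigma$ consist of $g+1$ equally spaced points on the unit circle of $\R^2$, each on an axis of reflection. The stabilizer of such a point contains that reflection and $O(n-2)$. So $\Sigma$ is admissible, with $d=n$. The double of $\Sph^{n-1}$ minus $g+1$ balls is the connected sum of $g$ copies of $\Sph^1\times\Sph^{n-2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:homology}]
Shells realize the trivial group. For $m\ge2$, the orbit of $e_1^m$ under $U(2)$ in $\mathrm{Sym}^m\mathbb C^2\cong\R^{2m+2}$ is a lens space $\Sph^3/\Z_m$. The stabilizer contains the matrices $\mathrm{diag}(1,e^{it})$, which fix only $\mathbb Ce_1^m$, and $ie_1^m$ is tangent to the orbit. Given $\bigoplus_j\Z_{m_j}$, take the direct sum of these representations, with one factor $U(2)$ for each summand. The union $\Sigma$ of the lens spaces is admissible. Alexander duality, applied twice, gives
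\[
H_2(\Om)\cong H^{n-3}(\Sph^{n-1}\setminus\Sigma)\cong H_1(\Sigma)=\textstyle\bigoplus_j\Z_{m_j}.\qedhere
\]
\end{proof}

\section{Periodic bands}

In the last two sections we solve $\Delta u=-2$. Multiplying $u$ by $n/2$ restores \eqref{torsion}.

\begin{prop}\label{prop:band}
There is an analytic family of planar domains $\cB_\la=\{|y|<f_\la(x)\}$, $0<\la<1$, with functions $u_\la$ that are even in $x$ and in $y$ and have period $T(\la)$ in $x$, such that
\[
\Delta u_\la=-2\ \text{ in }\cB_\la,\qquad\qquad u_\la=0,\quad|\nabla u_\la|=1\ \text{ on }\partial\cB_\la.
\]
Writing $u=u_\la$, the following hold.
\begin{itemize}
\item[i)] $T'(\la)<0$.
\item[ii)] The integral $I_0(\la)$ of $u_x^2-\frac1{n-1}u_y^2$ over a period is negative for $\la$ near $0$ and positive for $\la$ near $1$.
\item[iii)] Every Jacobi field that is even and $T(\la)$-periodic in $x$ is a multiple of $u_y$.
\end{itemize}
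\end{prop}

\begin{proof}
\emph{Step 1: an explicit formula.} We use the Jacobi elliptic functions of modulus $k\in(0,1)$, with the usual $k'$, $K$, $K'$ \cite[Chapter XXII]{WW}. For $w=\xi+i\eta$ with $|\eta|\le K'/2$, put
\[
\psi(w)=\frac{\dn^2w}{k'}=e^{\omega+i\theta},\qquad\zeta(w)=\int_0^w\psi,\qquad F(w)=\int_0^w\frac1\psi.
\]
We have $\psi(w+K)=1/\psi(w)$. The addition theorem gives
\begin{equation}\label{add}
|\dn w|^2=\frac{\dn^2\xi-k^2\cn^2\xi\,\sn^2(i\eta)}{1-k^2\sn^2\xi\,\sn^2(i\eta)},\qquad
\dn\Big(\xi+\frac{iK'}2\Big)=\sqrt{1+k}\;\frac{\dn\xi-ik\sn\xi\cn\xi}{1+k\sn^2\xi}.
\end{equation}
The second formula shows that $\operatorname{Re}\psi>0$ for $|\eta|=K'/2$, hence on the whole strip. So $\zeta=x+iy$ is injective there and maps horizontal lines to graphs. The first formula can be rearranged as
\[
\tanh\frac\omega2=\frac{1+k'}{1-k'}\cdot\frac{\psi(\xi)-1}{\psi(\xi)+1}\cdot\frac{\psi(i\eta)-1}{\psi(i\eta)+1}.
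\]
Consequently $\omega_\eta=H(\eta)\sinh\omega$, for a function $H$ of $\eta$ alone.

Let $u=\operatorname{Re}\int_0^wF\,d\zeta-\frac12|\zeta|^2+\text{const}$. Then $\Delta u=-2$ and $u_x-iu_y=F-\bar\zeta$. Suppose that $\beta\in(0,K'/2)$ and $c>0$ satisfy
\begin{equation}\label{beta}
c=2\int_0^\beta\cosh\omega(i\eta)\,d\eta=\frac2{H(\beta)}.
\end{equation}
On the line $\eta=\beta$, the functions $F-\bar\zeta$ and $ice^{-i\theta}$ agree at $\xi=0$. Their $\xi$-derivatives are $-2e^{-i\theta}\sinh\omega$ and $-c\,\omega_\eta e^{-i\theta}$, which are equal. So $u_x+iu_y=-ice^{i\theta}$ on the image of this line: the gradient is normal to it and has length $c$. With the right additive constant, $u$ solves the overdetermined problem on $\zeta(\{|\eta|<\beta\})$. It is even in $x$ and $y$, and has period $T_0=\int_0^{2K}\cosh\omega\,d\xi$. Dilating by $1/c$ gives $(\cB_\la,u_\la)$, with $T=T_0/c$.

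\emph{Step 2: solution of \eqref{beta} and proof of i).} Let $\omega_0=\omega(0)=-\log k'$. On the two axes $\psi$ is real, and the derivative of $\omega$ along the axis satisfies $(\omega')^2=8k'|\cosh\omega-\cosh\omega_0|$. Introduce
\[
\la=\tanh^2\omega_0,\qquad t=\frac{\sinh\omega}{\sinh\omega_0},\qquad q=\sqrt{1+\la(t^2-1)},\qquad m=\sqrt{1+q},
\]
and $a=(\cosh\omega_0/8k')^{1/2}$. Then $\la$ increases from $0$ to $1$ with $k$, and along both axes $\cosh\omega\,|dw|=a\,m\,|dt|/\sqrt{|t^2-1|}$. Hence
\[
T_0=4a\int_0^1\frac{m\,dt}{\sqrt{1-t^2}}.
\]
If $t_*$ is the value of $t$ at $i\beta$, then \eqref{beta} becomes $c/2a=J(t_*)=S(t_*)$, where
\[
J(t)=\int_1^t\frac{m\,dt}{\sqrt{t^2-1}},\qquad\qquad S(t)=\frac{t\,m(t)}{\sqrt{t^2-1}}.
\]
On $(1,2]$ we have $J_t>0$. Since $q<t\le2$, we also have
\[
\frac{S_t}S=\frac1{t(t^2-1)}\Big(\frac{t^2(q-1)}{2q}-1\Big)<0.
\]
Moreover $\partial_\la\log m=(q-1)/(4\la q)$ increases with $t\ge0$ and has the sign of $t-1$. So $J(2)/S(2)$ decreases strictly in $\la$. For $\la=1$ we have $J=2\sqrt{t-1}$ and $S=t/\sqrt{t-1}$, so this ratio equals $1$. Since $J(1)=0$, it follows that $J=S$ has exactly one root $t_*\in(1,2)$, which is analytic in $\la$ and tends to $2$ as $\la\to1$. At $\eta=K'/2$ we have $t=2/k>2$, so $\beta<K'/2$ as required. Finally,
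\[
\frac d{d\la}\frac c{2a}=\frac{J_tS_\la-S_tJ_\la}{J_t-S_t}>0,\qquad\qquad\frac d{d\la}\frac{T_0}{4a}<0,
\]
and i) follows.

\emph{Step 3: proof of ii).} As $k\to0$, the numbers $a$, $c$, $\beta$ and $T_0$ have positive finite limits and $\psi\to1$. So $u_x\to0$ and $u_y+2y\to0$, and $I_0<0$.

As $k\to1$, we have $k'c\to1$ and $\dn w\to1/\cosh w$ locally uniformly. Thus $t\to1/\cos^2\eta$ on the imaginary axis, and $\beta\to\pi/4$. Also $k'\zeta\to\tanh w$, which maps $\{|\eta|<\pi/4\}$ onto the unit disc, and $k'F\to0$. So $\nabla u_\la\to-(x,y)$ on compact subsets of the disc. By \eqref{add}, $|\dn w|^2\le2\dn^2\xi$. Hence the part of $\cB_\la$ where $\xi_0\le|\xi|\le K$ has area at most $C\dn^2\xi_0$. Moreover $|\nabla u_\la|\le1$, as $|\nabla u_\la|^2$ is subharmonic. Therefore $I_0\to\frac\pi4\big(1-\frac1{n-1}\big)>0$.

\emph{Step 4: proof of iii).} We have $u_y=-\cos\theta<0$ on the upper boundary and $u_y=0$ on $y=0$. So $u_y<0$ for $y>0$. Let $\mathcal R=\overline{\cB_\la}\cap\{0\le x\le T/2,\ y\ge0\}$ and
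\[
Q(\phi)=\int_{\mathcal R}|\nabla\phi|^2+\int_{\rm top}u_{\nu\nu}\,\phi^2.
\]
Having a sign, $u_y$ is the first eigenfunction of $Q$ among functions that vanish on the bottom of $\mathcal R$. On these functions $Q\ge0$, with equality only for multiples of $u_y$. This settles the Jacobi fields that are odd in $y$.

Suppose that $v\not\equiv0$ is even in $y$. It satisfies the Neumann condition on the bottom and on the two vertical sides. Every nodal domain $D$ of $v$ in $\mathcal R$ meets the top, by the maximum principle. It also meets the bottom: otherwise $Q(v\mathbf 1_D)=0$ would make $v$ a multiple of $u_y$. It follows that $v$ does not change sign on the side $x=T/2$. Indeed, given two points of opposite signs on this side, we could join the upper one to the bottom and the lower one to the top, each inside its nodal domain, and the two arcs would cross. By unique continuation, $v$ is not identically zero on this side.

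Now $\dot u=\partial_\la u_\la$ is a Jacobi field, even in $x$ and $y$. Differentiating $u_x(T/2,y)=0$ gives $\dot u_x=-\frac12T'u_{xx}$ on $x=T/2$. Green's formula for $v$ and $\dot u$ in $\mathcal R$ yields
\[
T'\int_{\{x=T/2\}}v\,u_{xx}=0.
\]
On this side $u_{xx}=\psi(K+i\eta)^{-2}-1=\psi(i\eta)^2-1>0$. This contradicts i).
\end{proof}

\section{Proof of Theorem \ref{thm:tori}}

Write the points of $\R^n$ as $(x,Y)\in\R\times\R^{n-1}$. Until the last step, all functions are even and $T(\la)$-periodic in $x$, and integrals are taken over one period. The parameter $\la$ stays close to a point $\la_*$ at which the analytic function $I_0$ changes sign. We identify the period cells with a fixed one through the coordinates $(\xi/K,\eta/\beta)$.

\medskip
\textbf{Step 1: straight tubes.} Put $|Y|=\alpha^{-1}+y$, with $\alpha>0$ small. On functions of $(x,y)$, the Laplacian of $\R^n$ is
\[
\Delta_\alpha=\partial_x^2+\partial_y^2+\frac{(n-2)\alpha}{1+\alpha y}\,\partial_y,
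\]
which is analytic in $\alpha$ near $0$. Form the map \eqref{F} for $(\cB_\la,u_\la)$, with $Z=\nabla u_\la$ and with $\Delta_\alpha u+2$ in the first component. We take $c=1$ on the upper boundary and an unknown constant $c=c_1$ on the lower one.

At $(\la,\alpha,c_1)=(\la_*,0,1)$, the kernel of $\cL$ is spanned by $u_y$. The derivative in $c_1$ is not in the range \eqref{range}, because $u_y>0$ on the lower boundary. Let $v$ vary in a complement of the kernel in $C^{4,1/2}$. The implicit function theorem gives a solution $(v,c_1)$, analytic in $(\la,\alpha)$, with $v=0$ for $\alpha=0$. For $\alpha>0$ it is a periodic, axially symmetric solution $u$ of the overdetermined problem on a hollow tube in $\R^n$. Define
\[
I(\la,\alpha)=\int\Big(u_x^2-\frac{u_y^2}{n-1}\Big)(1+\alpha y)^{n-2}\,dx\,dy.
\]
This function is analytic, and $I(\la,0)=I_0(\la)$.

\medskip
\textbf{Step 2: choice of a nondegenerate tube.} By the Weierstrass preparation theorem, near $(\la_*,0)$ the function $I$ is a unit times a polynomial of odd degree in $\la$. For small $\alpha>0$ the roots are Puiseux series in $\alpha$ with constant multiplicities, and some real root has odd multiplicity. So there is a curve $\la(\alpha)$, analytic on an interval $(0,\alpha_0)$, such that $\la(\alpha)\to\la_*$ as $\alpha\to0$ and $I(\cdot,\alpha)$ changes sign at $\la(\alpha)$.

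Expand a Jacobi field of the tube in spherical harmonics of $Y/|Y|$. The coefficients of degree $\ell$ lie in the kernel of the form
\[
Q_\ell(\phi)=\int\Big(|\nabla\phi|^2+\frac{\ell(\ell+n-3)\,\alpha^2}{(1+\alpha y)^2}\,\phi^2\Big)(1+\alpha y)^{n-2}+\int_\partial\frac{u_{\nu\nu}}{|\nabla u|}\,\phi^2\,(1+\alpha y)^{n-2}
\]
on the planar cell. At $(\la_*,0)$ these forms all coincide. By Proposition \ref{prop:band}, $0$ is then a simple eigenvalue, say the $j$-th one. For each fixed $\ell$, only the $j$-th eigenvalue of $Q_\ell$ can vanish near $(\la_*,0)$.

For $\ell=1$ and $\alpha>0$ it does vanish, because $u_{Y_i}=u_y\,Y_i/|Y|$ is a Jacobi field. After decreasing $\alpha_0$, the kernel of $Q_1$ along the curve is spanned by $u_y$. For $\alpha>0$ the eigenvalues increase strictly with $\ell$. Hence, for each $\ell\ne1$, the form $Q_\ell$ is nondegenerate along the curve when $\alpha$ is small enough, depending on $\ell$. By the analytic Fredholm theorem, it is degenerate only for a discrete set of $\alpha\in(0,\alpha_0)$.

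We fix $\alpha$ outside the union of these countable sets, and put $\la_0=\la(\alpha)$. The Jacobi fields of the corresponding tube are spanned by $u_{Y_1},\dots,u_{Y_{n-1}}$. From now on we also impose invariance under the group $O(n-2)$ acting on $(Y_2,\dots,Y_{n-1})$. Only $u_{Y_1}$ remains.

\medskip
\textbf{Step 3: bending.} For small $\kappa$, consider the flat metric
\[
g_\kappa=(1+\kappa Y_1)^2dx^2+|dY|^2.
\]
For $\kappa>0$ it is the pullback of the Euclidean metric under
\[
\Psi_\kappa(x,Y)=\big((\kappa^{-1}+Y_1)\cos\kappa x,\ (\kappa^{-1}+Y_1)\sin\kappa x,\ Y_2,\dots,Y_{n-1}\big).
\]
For $\la$ near $\la_0$, we perturb the tube with parameters $(\la,\alpha)$ to a solution of
\begin{equation}\label{bent}
\Delta_{g_\kappa}u=-2,\qquad u|_{\partial\Om}=0,\qquad|\nabla u|_{g_\kappa}=c_1\ \text{ on }\Gamma_1,\qquad|\nabla u|^2_{g_\kappa}=1+2\sigma Y_1\ \text{ on }\Gamma_2.
\end{equation}
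Here $c_1=c_1(\la,\alpha)$, and $\sigma\in\R$ is a new unknown. Let $D$ be the region enclosed by $\Gamma_2$. We use \eqref{F} once more. At $(\kappa,\la,\sigma)=(0,\la_0,0)$ the derivative in $\sigma$ is not in the range of $\cL$, because
\[
\int_{\Gamma_2}Y_1\,u_{Y_1}=-|D|\ne0.
\]
So the implicit function theorem gives a solution $(v,\sigma)$, continuous in $(\kappa,\la)$ near $(0,\la_0)$, which vanishes for $\kappa=0$.

\medskip
\textbf{Step 4: balancing and closing up.} On $D$ define the stress tensor
\[
\TT=du\otimes du-\big(\tfrac12|\nabla u|^2-2u+\tfrac12\big)g_\kappa\ \text{ in }\Om,\qquad\qquad\TT=\tfrac12(c_1^2-1)\,g_\kappa\ \text{ in the hole}.
\]
By \eqref{bent}, $\TT$ is divergence free in both regions, $\TT\nu$ is continuous across $\Gamma_1$, and $\TT\nu=\sigma Y_1\nu$ on $\Gamma_2$. Thus, for every periodic vector field $\Xi$,
\begin{equation}\label{balance}
\int_D\langle\TT,\nabla\Xi\rangle\,dV_{g_\kappa}=\sigma\int_D\dive(Y_1\Xi)\,dV_{g_\kappa}.
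\end{equation}
Let $e$ be the unit vector in the direction of $\partial_x$. For $\Xi=\partial_{Y_1}$ we have $\nabla\Xi=\frac\kappa{1+\kappa Y_1}\,e\otimes e$, and \eqref{balance} becomes
\[
\kappa\,\Pi(\kappa,\la)=\sigma\int_D(1+2\kappa Y_1)\,dx\,dY,\qquad\text{where}\quad\Pi(\kappa,\la)=\int_D\TT(e,e)\,dx\,dY.
\]
Hence $\sigma=0$ whenever the axial force $\Pi$ vanishes.

For $\kappa=0$ we have $\sigma=0$, and the choice $\Xi=Y_1\partial_{Y_1}$ gives $\int_D\TT(\partial_{Y_1},\partial_{Y_1})=0$. Subtracting this from $\Pi$,
\[
\Pi(0,\la)=\int_\Om\big(u_x^2-u_{Y_1}^2\big)=|\Sph^{n-2}|\,\alpha^{2-n}\,I(\la,\alpha).
\]
Choose $\la_-<\la_0<\la_+$, close to $\la_0$, at which $I(\cdot,\alpha)$ has opposite signs. For every large integer $M$, the continuous function
\[
\la\longmapsto\Pi\Big(\frac{2\pi}{M\,T(\la)},\,\la\Big)
\]
has opposite signs at $\la_\pm$, so it has a zero. At that zero $\sigma=0$ and $\kappa=2\pi/(MT(\la))$. The map $\Psi_\kappa$ then embeds $M$ consecutive periods of the tube as a closed ring in $\R^n$, on which $u$ solves the overdetermined problem. The closure of this ring is diffeomorphic to $\Sph^1\times\Sph^{n-2}\times[0,1]$, and the ring is invariant under $D_M\times O(n-2)$. The similarity invariant $\operatorname{diam}(\Om)/c_2$ tends to infinity with $M$, so infinitely many of these rings are pairwise non-similar. This proves Theorem \ref{thm:tori}.\qed

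\begin{obs}
The corrugation cannot be avoided. Let $\Om$ be a Serrin ring such that $\Gamma_2$ and the region it encloses miss the axis $\{p_1=p_2=0\}$, and let $\varrho$ be the distance from this axis. The identity \eqref{balance}, with $\sigma=0$ and $\Xi=\nabla\log\varrho$, gives $\int_\Om\varrho^{-2}\big((e\cdot\nabla u)^2-u_\varrho^2\big)=0$, where $e$ is the angular unit vector. If $\Om$ were invariant under all rotations about the axis, then $u_\varrho$ would vanish identically, which is impossible.
\end{obs}

\end{document}
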